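# Knotted tori below the metastable dimension: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify embeddings $S^p\times S^{2l-1}\to\mathbb R^{3l+p}$ for $1\le p\le l-2$ in the smooth, almost smooth and PL categories, with no indeterminacy. One short argument covers the three categories. It shows that such an embedding is determined, up to a local knot, by normal data along one sphere $*\times S^{2l-1}$. The main theorems of A. Skopenkov's paper *Classification of embeddings below the metastable dimension* are partly false as printed. We deduce their true clauses and correct the others.

## 1. Main results

**Motivation.**

Embeddings $S^p\times S^q\to\mathbb R^m$ are called *knotted tori*. For $p\le q$ and $2m\ge3q+2p+4$ the deleted product method classifies them up to local knots. The next case, $(q,m)=(2l-1,3l+p)$, is the subject of Main Theorems 1.3 and 1.4 of [Sk06]. The argument there combines deleted products, almost embeddings, a $\beta$-invariant, Whitehead tori and smoothing theory. The later exact sequences of [CRS12, Sk11, Sk15] cover more dimensions, but describe the smooth group only up to extension.

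*The main theorems of [Sk06] cannot be proved in full as printed, because some clauses are false.* Their author reports in [Sk15, §1.3] that Theorems 2.3 and 2.7 of [Sk06] contain mistakes. He withdraws the almost smooth and PL parts of Main Theorem 1.4, and maintains Main Theorem 1.3. We find that Main Theorem 1.3 also needs correction.

**Informal description of main results.**

Along the sphere $*\times S^q$ a knotted torus has $p$ vector fields tangent to $S^p$. There is one more natural field: the normal field that pushes this sphere off the torus without linking. Together they give an element of $\pi_q(V_{m-q,p+1})$. If this element vanishes, then two applications of the classical unknotting theorem for discs move all the knotting into a ball. In the PL category the same argument works with block bundles, and a short homotopy calculation gives the answer.

**Plan of the paper and notation.**

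In §2 we state four lemmas and deduce the Main Theorem. The lemmas are proved in §§3–5, of which §5 is needed only in the PL category. In §6 we compare the result with [Sk06]. No earlier result on knotted tori is used.

Throughout,
$$q=2l-1,\qquad n=l+p+1,\qquad m=n+q=3l+p,\qquad T=S^p\times S^q.$$
Let $KT_{CAT}$ be the set of concordance classes of embeddings $T\to S^m$ (equivalently, $T\to\mathbb R^m$), where CAT is DIFF, PL or AD. Here AD, or *almost smooth*, means piecewise smooth, and smooth outside a fixed ball $B\subset T$ (outside $B\times[0,1]$ for concordances). In DIFF and PL concordance is the same as isotopy, by (C) below. The group operation is the $S^p$-parametric connected sum, recalled in §2.

Let $V_{n,r}$ be the Stiefel manifold of $r$-frames in $\mathbb R^n$. Let $\mu:S^l\to V_{n,p+1}$ be the fibre of $V_{n,p+1}\to V_{n,p}$. Put
$$\Pi=\pi_q(V_{n,p+1}),\qquad w=\mu_*[\iota_l,\iota_l]\in\Pi.$$
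Let $C=C^{l+1}_{p+q}$ be the group of smooth knots $S^{p+q}\to S^m$.

**Knotted tori.**

Regard a frame as a linear isometric embedding $\mathbb R^{p+1}\to\mathbb R^n$. Define $\tau:\Pi\to KT_{CAT}$ by
$$\tau(\varphi)(x,y)=(\varphi(y)x,\,y)\in\mathbb R^n\times S^q\subset S^m.$$
Let $\zeta:C\to KT_{DIFF}$ be connected sum with the standard torus.

**Main Theorem 1.1.** *Let $1\le p\le l-2$.*

*(DIFF) The map $\tau\oplus\zeta:\Pi\oplus C\to KT_{DIFF}$ is an isomorphism.*

*(AD) The map $\tau:\Pi\to KT_{AD}$ is an isomorphism.*

*(PL) The map $\tau:\Pi\to KT_{PL}$ is onto, and its kernel is generated by $3w$.*

For odd $l$ we have $2w=0$, so $3w=w$.

**Corollary 1.2.** *Let $p=1$.*

*(a) If $l=2k\ge4$, then $|C|$ divides 4 and*
$$KT_{PL}\cong\pi^S_{2k-2}\oplus\pi^S_{2k-1}\oplus\mathbb Z_3,\qquad KT_{DIFF}\cong\pi^S_{2k-2}\oplus\pi_{4k-1}(S^{2k})\oplus C.$$

*(b) If $l=2k+1\ge3$, then each of $KT_{PL}$ and $KT_{DIFF}$ has the form $\mathbb Z_2^a\oplus\mathbb Z_4^b$. Put*
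$$\delta=a+2b-\operatorname{rk}(\pi^S_{2k}\otimes\mathbb Z_2)-\operatorname{rk}(\pi^S_{2k-1}\otimes\mathbb Z_2).$$
*For $KT_{PL}$ we have $\delta=0$. For $KT_{DIFF}$ we have $\delta=0$ if $[\iota_l,\iota_l]$ is divisible by 2, and $\delta=1$ otherwise.*

**Corollary 1.3.** *The clauses of the main theorems of [Sk06] have the following status. In the last three rows $p=1$.*

| Clause | Assertion in [Sk06] | Status |
|---|---|---|
| 1.4 DIFF | $C\to KT_{DIFF}\to KT_{AD}\to0$ is exact, and splits for odd $l$ | True. It splits for all $l$, and $\zeta$ is injective |
| 1.4 PL | $KT_{PL}$ is $\Pi$ for $l=3,7$; is $\Pi/w\oplus A$ with $A=0$ or $\mathbb Z_2$ for odd $l$; is $(\Pi\oplus A)/(w,2)$ with $A$ cyclic for even $l$ | True, with $A=0$ for odd $l$ and $A=\mathbb Z_3$ for even $l$ |
| 1.4 AD | The same formulas, with $A=\mathbb Z_2$ for odd $l\ne2^s-1$ and $A=\mathbb Z$ for even $l$ | True for $l=3,7$, false for $(l,p)=(4,1)$. An exact criterion is in §6 |
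| 1.3 aPL | $KT_{PL}\cong\pi^S_{2k-2}\oplus\pi^S_{2k-1}\oplus\mathbb Z$ for $l=2k$ | False for every $k\ge1$ |
| 1.3 aDIFF | $KT_{DIFF}\cong\pi^S_{2k-2}\oplus\pi^S_{2k-1}\oplus\mathbb Z\oplus A$ for $l=2k\ge4$, with $A$ of order 1, 2 or 4 | True exactly for $k\ne2,4$ |
| 1.3 b | For $l=2k+1$, $KT_{PL}\cong KT_{DIFF}\cong\mathbb Z_2^a\oplus\mathbb Z_4^b$, where $\delta=0$ for $k=1,3$, $\delta=1$ if $k+1$ is not a power of 2, and $\delta\in\{0,1\}$ otherwise | True for DIFF. True for PL exactly when $[\iota_l,\iota_l]$ is divisible by 2 |

**Remarks.** (a) The group structure, the map $\tau$, and the Standardization Lemma with its use of a spanning disc come from [Sk06, Sk15]. Unknotting one sphere in the complement of another is the Haefliger–Zeeman method for links, see [Ha62]. Treating $\infty$ as a movable point of a knot complement follows the description of $\operatorname{Emb}(S^p,\mathbb R^n)$ by Budney and Cohen, see [Bu08, §2]. Unlinked normal fields are a standard device in embedding theory. The contribution here is to combine these ideas into one complete invariant.

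(b) Put $l=m-p-q-1$ and $n=m-q$ in general. The proofs of (DIFF) and (AD) use only $p\ge1$, $q\ge2$, $m\ge2p+q+3$ and $2m\ge3q+p+4$. So they also show that in this range the group of smooth knotted tori modulo knots is $\pi_q(V_{m-q,p+1})$. This is conjectured in [Sk15, §1.3] and [CS16, §1.2].

(c) Embeddings $S^1\times S^3\to\mathbb R^7$ lie outside Theorem 1.1. For them we only refute the formula of [Sk06]. Crowley and Skopenkov [CS16] classify them smoothly modulo knots, show that no group structure on that set makes $\tau$ additive, and announce a PL sequel.

## 2. Main ideas

**Notation and conventions.**

Unless stated otherwise, $1\le p\le l-1$. Put $I=[-1,1]$. Ambient isotopies have compact support and fix the boundary. Concordances are products near their ends.

A *bundle* is a vector bundle in DIFF and AD, and a block bundle in PL. We write $E(\xi)$ for the total space and $\varepsilon^r$ for the trivial bundle. As in [Sk06], piecewise smooth embeddings are regarded as PL by means of smooth triangulations [Ha67]. A tubular neighbourhood then becomes a normal block bundle with the same spherical fibration [RS68].

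In AD the size of $B$ does not matter. Indeed, given a larger ball $B'$, take a diffeotopy $h_u$ of $T$ with $h_0=\mathrm{id}$, $h_uB\supset B$ and $h_1B\supset B'$. Precomposition with $h_u$ preserves smoothness outside $B$, and precomposition with $h_1$ moves singularities from $B'$ into $B$. So we may assume that AD embeddings and concordances are smooth near the strips used below. All ambient isotopies in the AD case will be smooth.

Let $G_r$ be the monoid of degree one maps $S^{r-1}\to S^{r-1}$, and $F_r\subset G_{r+1}$ the submonoid of based maps. Reduced suspension gives $F_r\subset F_{r+1}$. One-point compactification gives $SO_r\subset F_r$.

**Classical results used.**

**(U)** *Let $M$ be a smooth or PL $d$-manifold which is $(2j-d+2)$-connected, where $d\ge j+3$ and $2d\ge3j+4$. Two proper embeddings $D^j\to M$ that agree near $\partial D^j$ and are homotopic rel $\partial D^j$ are ambient isotopic.* See [Ha61, Da72] and [Hu69, Theorem 10.1].

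Since $q+1\le2n-4$, this applies to $M=\mathbb R^n\times D^j$ for $j=q$ and $j=q+1$. There the homotopy condition is automatic.

**(Z)** *In codimension at least 3, proper PL embeddings of a ball in a ball that agree on the boundary are ambient isotopic* [Ze63].

**(C)** *Let $F:X\times[0,1]\to M\times[0,1]$ be a smooth or PL concordance of a compact manifold $X$, of codimension at least 3, which is constant on the part mapped to $\partial M$. Then an ambient isotopy of $M\times[0,1]$, fixed on $M\times0\cup\partial M\times[0,1]$ but not necessarily on $M\times1$, takes $F_0\times\mathrm{id}$ to $F$* [Hu70].

**(N)** *Normal bundles of compact locally flat submanifolds exist, and are unique up to ambient isotopy and bundle isomorphism. A bundle over $I^r\times K$ is the product of $I^r$ with its restriction to $K$. These statements hold relative to the boundary. Oriented bundles of rank $r$ have a classifying space $B_r$.* For PL see [RS68, I].

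**(G)** *In PL, for $N\ge r\ge3$, passing to spherical fibrations identifies the homotopy fibre of $B_r\to B_N$ with $G_N/G_r$* [RS68, III, §1].

In DIFF this fibre is $SO_N/SO_r$. Both fibres are $(r-1)$-connected.

**Long embeddings.**

Write $\mathbb R^n=\mathbb R^p\times\mathbb R^{l+1}$ and $S^n=\mathbb R^n\cup\infty$. Let $e$ be the $(p+1)$-st basis vector. Choose a smooth convex body $W\subset\mathbb R^{p+1}$ in the half-space $x_{p+1}\le0$ whose boundary contains $[-2,2]^p\times0$. We take $S^p=\partial W$. This sphere is isotopic in $\mathbb R^{p+1}$ to the round one, so $\tau$ does not change. The ray $L=\{ue:0<u\le\infty\}$ misses $S^p$.

A *long embedding* is an embedding $f:S^p\times\mathbb R^q\to\mathbb R^n\times\mathbb R^q$ equal to the inclusion outside a compact set. We regard it as a proper embedding $S^p\times D^q\to\mathbb R^n\times D^q$, standard near the boundary, where $D^q$ is a sufficiently large cube. Its *core* is its restriction to $0\times D^q$. Its *strip* is its restriction to $I^p\times D^q$. Long concordances are defined in the same way.

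Let $\mathcal L$ be the set of long concordance classes. Juxtaposition of cubes makes $\mathcal L$ an abelian group, just as for homotopy groups. The inverse is reflection in a coordinate of $D^q$: bending the product concordance into a horseshoe gives a null-concordance of the sum.

Write $S^q=\mathbb R^q\cup y_0$. A long embedding extends to an embedding $T\to\mathbb R^n\times S^q\subset S^m$.

**Standardization Lemma 2.1.** *The resulting map $\mathcal L\to KT$ is onto. For $p\le l-2$ it is bijective.*

The parametric connected sum of [Sk06] is by definition the juxtaposition of representatives knotted over opposite hemispheres of $S^q$. So it is the operation induced from $\mathcal L$. The maps $\tau$ and $\zeta$ are homomorphisms to $\mathcal L$, since they respect juxtaposition.

**Splittings and triples.**

Let $N=r+l+1$. A *splitting* of $\varepsilon^N$ over a compact manifold $K$ is a bundle $\xi$ of rank $l+1$ with an isomorphism $t:\varepsilon^r\oplus\xi\to\varepsilon^N$. Its *strip* is the embedding
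$$t|_{I^r\times K}:I^r\times K\to\mathbb R^N\times K.$$
A *concordance* of splittings is a splitting over $K\times[0,1]$. Splittings trivial over $\partial K$ are classified up to concordance by homotopy classes of maps $(K,\partial K)\to(Y_N,*)$, where $Y_N$ is the homotopy fibre of $B_{l+1}\to B_N$.

A *triple* $(\xi,t,s)$ is a splitting of $\varepsilon^n$ over $D^q$ together with a continuous map $s:D^q\to E(\xi)-D^q$. Near $\partial D^q$ we require $\xi=\varepsilon^{l+1}$, $t=\mathrm{id}$ and $s(y)=(e,y)$. Since $D^q$ is convex, $s$ amounts up to homotopy to a section of the spherical fibration of $\xi$, so we call it a *section*. Let $\Gamma$ be the group of concordance classes of triples under juxtaposition.

Thus $\Gamma$ is $\pi_q$ of the total space of the tautological $S^l$-fibration over $Y_n$. The universal $S^l$-fibrations over $BSO_{l+1}$ and $BG_{l+1}$ have total spaces $BSO_l$ and $BF_l$. Therefore, using (G),
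$$\Gamma_{DIFF}=\Gamma_{AD}=\pi_q(SO_n,SO_l)=\Pi,\qquad \Gamma_{PL}=\pi_q(G_n,F_l).$$
Here $F_l\subset F_{n-1}\subset G_n$, because for a fibration with a section the unreduced fibrewise suspension is naturally equivalent to the reduced one. The forgetful map $\rho:\Pi\to\Gamma_{PL}$ is induced by $(SO_n,SO_l)\subset(G_n,F_l)$.

**Invariant Lemma 2.2.** *There is a homomorphism $\theta:\mathcal L\to\Gamma$ such that $\theta\tau=\mathrm{id}$ in DIFF and AD, and $\theta\tau=\rho$ in PL.*

**Completeness Lemma 2.3.** *In PL and AD the map $\theta$ is injective. In DIFF its kernel is $\zeta(C)$, and $\zeta:C\to\mathcal L$ is injective.*

**Homotopy Lemma 2.4.** *For $l\ge3$ the map $\rho$ is onto, and its kernel is generated by $3w$.*

*Proof of the Main Theorem 1.1.* Identify $KT$ with $\mathcal L$ by Lemma 2.1. In DIFF and AD, Lemma 2.2 gives $\mathcal L=\tau(\Pi)\oplus\ker\theta$ with $\tau$ injective, and Lemma 2.3 describes $\ker\theta$. In PL, $\theta$ is injective and $\theta\tau=\rho$ is onto. Hence $\tau$ is onto and $\ker\tau=\ker\rho=\langle3w\rangle$. ∎

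## 3. Proof of the Standardization Lemma 2.1

**Strip Lemma 3.1.** *Let $K$ be a compact proper submanifold of $M$ with a product neighbourhood $\mathbb R^N\times K$, where $N=r+l+1$. Let $f:I^r\times K\to M$ be an embedding that extends the inclusion of $0\times K$ and has $f^{-1}(\partial M)=I^r\times\partial K$. Suppose that over $\partial K$ it is the strip of a given splitting. Then $f$ is ambient isotopic to the strip of a splitting that extends the given one.*

*Proof.* By (N), the image of $f$ has a normal bundle extending the one that the given splitting provides in $\partial M$. Its total space has the form $I^r\times E(\xi)$, where $\xi$ extends the given bundle over $\partial K$. This space is also a normal bundle $\varepsilon^r\oplus\xi$ of $K$ in $M$. By uniqueness, an ambient isotopy carries it to the product normal bundle by a bundle isomorphism $t$ extending the given one. ∎

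*Proof of Lemma 2.1.* We treat two cases together. For surjectivity, $J$ is a point and $f$ is an embedding. For injectivity, $J=[0,1]$ and $f$ is a concordance between the extensions of two long embeddings. In both cases we must make $f:T\times J\to S^m\times J$ long. Put $K=S^p\times y_0\times J$.

*Step 1: make $f$ standard near $K$.* The map $f|_K$ is homotopic rel $\partial K$ to the standard one, and $\dim(S^m\times J)\ge2\dim K+2$. By general position we may assume that $f|_K$ is standard.

By Lemma 3.1 with $r=q$, we may assume that on a neighbourhood $I^q\times K$ of $K$ the map $f$ is the strip of a splitting trivial over $\partial K$. The space $Y_N$ is $l$-connected and $\dim K\le p+1\le l$. So the splitting is concordant rel $\partial K$ to the trivial one. Hence its strip is concordant to the standard strip, and by (C) it is ambient isotopic to it.

*Step 2: move $f$ off a spanning disc.* The inequality
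$$\dim(T\times J)+\dim(W\times J)<\dim(S^m\times J)$$
is equivalent to $p+\dim J<l$, which is our hypothesis. By general position we may assume that the image of $f$ meets $W\times y_0\times J$ only in $K$. No change is needed near $K$ or at the ends.

*Step 3: enlarge that disc.* The set $\Delta=S^m-\mathbb R^n\times\mathbb R^q$ is an $n$-disc, namely the closure of $\mathbb R^n\times y_0$. By Steps 1 and 2, $W\times y_0$ has a neighbourhood $\Delta'$ in $\Delta$ such that the image of $f$ meets $\Delta'\times J$ only in $K$.

Since $W$ is convex, there is an ambient isotopy $g_u$ of $S^m$, fixed near $W\times y_0$, with $g_u\Delta\subset\Delta$ and $g_1\Delta\subset\Delta'$. Then $(g_1^{-1}\times\mathrm{id})f$ is standard near $K$ and meets $\Delta\times J$ only in $K$. So it is long. When $J=[0,1]$, each end $f_i$ has moved through the long embeddings $g_u^{-1}f_i$, so its class in $\mathcal L$ is unchanged. ∎

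## 4. The invariant and its completeness

**The unlinked section.**

For a long embedding $f$ put $C_f=S^n\times D^q-\operatorname{im}f$. Note that $C_f$ contains the disc $d_\infty=\infty\times D^q$.

The pair $(S^n,S^p)$ bounds an unknotted ball pair $(D^{n+1},D^{p+1})$. Adding $D^{p+1}\times\partial D^q$ to $f$ gives a knot
$$\hat f:\partial(D^{p+1}\times D^q)\to\partial(D^{n+1}\times D^q),$$
whose complement deformation retracts to $C_f$. The codimension is $l+1\ge3$, so this complement is simply connected. By Alexander duality, *a meridian $S^l\to C_f$ is a homotopy equivalence.* The same holds for the complement $C_F$ of a long concordance $F$.

Suppose that the strip of $f$ is the strip of a splitting $(\xi,t)$, and let $s$ be a section. Push $s$ close to the zero section, radially near $\partial D^q$. Then the disc $ts$ lies in $C_f$. Its boundary is joined to $\partial d_\infty$ by an annulus in $L\times\partial D^q$. The two discs and the annulus define an element
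$$\lambda(f,s)\in\pi_q(C_f)=\pi_q(S^l).$$
Call $s$ *unlinked* if $\lambda(f,s)=0$.

A fibre sphere of $\xi$ is a meridian. So $t$, applied near the zero section, gives a homotopy equivalence $E(\xi)-D^q\to C_f$. The same is true for concordances. This has two consequences.

**(a)** *There is an unlinked section, unique up to homotopy rel $\partial D^q$.*

**(b)** *Suppose that the strip of a long concordance $F$ is the strip of a concordance of splittings. Then sections $s_0,s_1$ at the ends extend to a concordance of triples if and only if $\lambda(F_0,s_0)=\lambda(F_1,s_1)$.*

Indeed, changing $s$ by an element of $\pi_q(S^l)$ changes $\lambda$ by that element, which proves (a). In (b), the obstruction is the class in $\pi_q(C_F)$ of the section given over $\partial(D^q\times[0,1])$. This class is the difference of the two values of $\lambda$, because $C_F$ contains $(d_\infty\cup L\times\partial D^q)\times[0,1]$.

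**Proof of the Invariant Lemma 2.2.**

Given a long embedding $f$, make its core standard by (U). By Lemma 3.1 make its strip the strip of a splitting $(\xi,t)$. Take an unlinked section $s$ and put $\theta(f)=[\xi,t,s]$.

Let $F$ be a long concordance between two embeddings prepared in this way. Its core is a $(q+1)$-disc in $\mathbb R^n\times D^q\times[0,1]$, standard on the whole boundary. Make the core standard by (U). Lemma 3.1 gives a concordance between the two splittings. By (b) it extends to a concordance of the triples. So $\theta$ is well defined. It is additive because a juxtaposition of unlinked sections is unlinked.

Now let $f=\tau(\varphi)$, where $\varphi:D^q\to V_{n,p+1}$ is standard near the boundary. The strip of $f$ is the strip of the splitting
$$\xi_y=(\varphi(y)\mathbb R^p)^\perp,\qquad t_y(x,v)=\varphi(y)x+v.$$
The section $s(y)=\varphi(y)e$ is unlinked, since the rays $\varphi(y)L$ carry it to $d_\infty$ inside $C_f$. This triple represents $[\varphi]\in\Pi$. In PL it represents $\rho[\varphi]$. ∎

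**Proof of the Completeness Lemma 2.3.**

In DIFF a local knot can be tied away from the strip and from $L\times D^q$. Hence $\theta\zeta=0$. The map $f\mapsto\hat f$ is, with suitable orientations, a left inverse of $\zeta$. So $\zeta$ is injective.

Now suppose that $\theta(f)=0$, in any of the three categories.

*Step 1: make the strip standard.* Take a concordance from the triple of $f$ to the trivial triple. It gives a concordance of strips, which by (C) extends to a long concordance of $f$. By (b), we may therefore assume that the strip of $f$ is standard and that the constant section $e$ is unlinked.

Choose a small ball $U\subset\mathbb R^n$ about $0$ such that $U\times D^q$ meets the image of $f$ only in the strip. Choose a point $a\in L\cap\operatorname{Int}U$.

*Step 2: move $a$ to infinity.* Let $g_u$ be an ambient isotopy of $S^n$, fixed near $S^p$, which slides $\infty$ along $L$ to $a$. Take a smaller cube $D'\subset\operatorname{Int}D^q$ such that $f(S^p\times D')\subset\mathbb R^n\times D'$ and $f$ is standard outside $S^p\times D'$. Take $\chi:D^q\to[0,1]$ equal to 1 on $D'$ and to 0 near $\partial D^q$. Put
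$$H(x,y)=(g_{\chi(y)}x,\,y),\qquad f'=H^{-1}f=(g_1^{-1}\times\mathrm{id})f.$$
Deforming $\chi$ to 0 gives an isotopy from $H$ to the identity, fixed on $S^p\times D^q$ and on the boundary.

The disc $Hd_\infty$ consists of $a\times D'$ and an annulus running along $L$. So it lies in $C_f$. Since the constant section is unlinked, $Hd_\infty$ is homotopic to $d_\infty$ in $C_f$ rel boundary. The manifold $C_f$ is $(l-1)$-connected, and
$$2q-m+2=l-p\le l-1.$$
By (U) the two discs are isotopic in $C_f$. We obtain isotopies of disjoint pairs in $S^n\times D^q$:
$$(f,\,d_\infty)\ \sim\ (f,\,Hd_\infty)\ \sim\ (H^{-1}f,\,d_\infty)=(f',\,d_\infty).$$

*Step 3: straighten the trace of the disc.* During both isotopies the core stays at $0\times D^q$. Hence the trace of the disc is a $(q+1)$-disc in
$$(S^n-0)\times D^q\times[0,1]\cong\mathbb R^n\times D^{q+1}.$$
It agrees with $d_\infty\times[0,1]$ near its boundary. By (U), an ambient isotopy takes it to $d_\infty\times[0,1]$. This isotopy has compact support, so it extends by the identity to $S^n\times D^q\times[0,1]$. It takes the trace of $f$ to a concordance that misses $d_\infty\times[0,1]$, that is, to a long concordance. Thus $[f]=[f']$ in $\mathcal L$.

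*Step 4: $f'$ is a local knot.* The ball $U'=g_1^{-1}U$ contains $\infty$ in its interior. The embedding $f'$ meets $U'\times D^q$ exactly in the standard $(S^p\cap U)\times D^q$. So $f'$ differs from the inclusion only inside the ball pair
$$(S^n-\operatorname{Int}U',\ S^p-\operatorname{Int}U')\times D^q.$$
This pair lies in $\mathbb R^n\times D^q$. It is unknotted, because $g_1$ identifies it with the corresponding pair for $U$.

In DIFF this says that $[f']\in\zeta(C)$. In PL and AD, (Z) gives a concordance from $f'$ to the inclusion, supported in this ball pair. In AD that concordance is almost smooth, since the size of $B$ does not matter. So in these two categories $[f']=0$. ∎

## 5. Proof of the Homotopy Lemma 2.4

We use three classical facts.

1. The map $\Sigma^\infty:\pi_i(S^j)\to\pi^S_{i-j}$ is bijective for $i\le2j-2$. For $i=2j-1$ it is onto, with kernel generated by $[\iota_j,\iota_j]$.
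2. For odd $j$ we have $2[\iota_j,\iota_j]=0$. For even $j\ge4$ the product $[[\iota_j,\iota_j],\iota_j]$ has order 3 (see [GM08, §1]).
3. The boundary map $\pi_i(S^j)\to\pi_{i-1}(F_j)=\pi_{i+j-1}(S^j)$ of the evaluation fibration $F_j\to G_{j+1}\to S^j$ is $\alpha\mapsto\pm[\alpha,\iota_j]$ [Wh46].

The first assertion of the next lemma goes back to James [Ja54]. The map $h$ in its proof is a relative form of the Hopf invariant viewed as a linking, cf. [Ke59].

**Lemma 5.1.** *For $j\ge3$ the map*
$$\rho_j:\pi_i(S^j)=\pi_i(SO_{j+1},SO_j)\to\pi_i(F_{j+1},F_j)$$
*is bijective for $i\le2j-2$. For $i=2j-1$ it is onto, with kernel generated by $3[\iota_j,\iota_j]$.*

*Proof.* Write $R_i=\pi_i(F_{j+1},F_j)$. Put $c=3$ for even $j$ and $c=1$ for odd $j$.

*An upper bound for $R_i$.* We have $R_i\cong\pi_{i+j}(\Omega S^{j+1},S^j)\cong\pi_{i+j-1}(X)$, where $X$ is the homotopy fibre of $S^j\to\Omega S^{j+1}$. In degrees at most $3j$, the ring $H^*(\Omega S^{j+1})$ has a basis $1,x_1,x_2,x_3$ with $\deg x_k=kj$ and $x_1x_2=cx_3$.

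In the cohomology spectral sequence of $X\to S^j\to\Omega S^{j+1}$ only $1$ and $x_1$ survive. So the first nonzero reduced group of $X$ is $H^{2j-1}(X)=\mathbb Z$, and its generator $u$ transgresses to $x_2$. Then $d_{2j}(x_1u)=\pm cx_3$. This forces $H^b(X)=0$ for $2j\le b\le3j-2$, and $H^{3j-1}(X)=\mathbb Z/c$.

By the universal coefficient and Hurewicz theorems, the pair $(X,S^{2j-1})$ is $(3j-3)$-connected and $\pi_{3j-2}(X,S^{2j-1})=\mathbb Z/c$. For $i\le2j-1$ the group $\pi_{i+j-1}(S^{2j-1})$ is stable. The exact sequence of the pair now shows that
$$R_i\text{ is a quotient of }\pi^S_{i-j}\text{ for }i\le2j-2,\qquad |R_{2j-1}|\le c\,|\pi^S_{j-1}|.\tag{$*$}$$

*A homomorphism $h:R_i\to\pi^S_{i-j}$ with $h\rho_j=\pm\Sigma^\infty$.* An element of $R_i$ is a family $g_y$, $y\in D^i$, of based self-maps of $\mathbb R^{j+1}\cup\infty$. For $y\in\partial D^i$ the map $g_y$ is a suspension, so it preserves the last coordinate wherever its value is finite.

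Let $v$ be the last basis vector. Make the family smooth near the preimages of $\pm v$, and choose a generic pair $(v_+,v_-)$ near $(v,-v)$. Then
$$P=\{(y,x,x'):\ g_y(x)=v_+,\ g_y(x')=v_-\}\subset D^i\times\mathbb R^{j+1}\times\mathbb R^{j+1}$$
is a compact framed $i$-manifold. The direction of $x-x'$ maps $P$ to $S^j$, and maps $\partial P$ into the upper hemisphere $D^j_+$. Let $h[g]$ be the class of this map in the framed bordism group $\Omega^{fr}_i(S^j,D^j_+)=\pi^S_{i-j}$. Homotopies give bordisms and juxtaposition gives sums, so $h$ is a homomorphism.

If all $g_y$ lie in $SO_{j+1}$, then $P\cong D^i$ and the map is homotopic to $y\mapsto g_y^{-1}v$. Pointwise inversion acts as $-1$ on $\pi_i(SO_{j+1},SO_j)$. Hence $h\rho_j=\pm\Sigma^\infty$.

*Conclusion.* By fact 1, $h$ is onto for $i\le2j-1$. A surjective endomorphism of a finitely generated abelian group is bijective. So for $i\le2j-2$ the map $h$ is bijective by $(*)$, and hence so is $\rho_j$.

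For $i=2j-1$, $(*)$ gives $|\ker h|\le c$. If $j$ is odd, then $h$ is bijective. So $\rho_j$ is onto, with kernel generated by $[\iota_j,\iota_j]=3[\iota_j,\iota_j]$.

Let $j$ be even. The element $z=\rho_j[\iota_j,\iota_j]$ lies in $\ker h$. The inclusion $SO_{j+1}\subset G_{j+1}$ is a map of fibrations over $S^j$. So by fact 3 the boundary of $z$ in $\pi_{2j-2}(F_j)$ is $\pm[[\iota_j,\iota_j],\iota_j]$, which has order 3. Hence $\ker h$ has order 3 and is generated by $z$. Since $h\rho_j$ is onto, so is $\rho_j$. Finally, $\ker\rho_j$ lies in $\ker\Sigma^\infty=\langle[\iota_j,\iota_j]\rangle$, so it is generated by $3[\iota_j,\iota_j]$. ∎

*Proof of Lemma 2.4.* Compare the filtrations
$$SO_{l+1}\subset\dots\subset SO_{n-1}\subset SO_n\qquad\text{and}\qquad F_{l+1}\subset\dots\subset F_{n-1}\subset G_n.$$
The relative homotopy groups of consecutive terms agree in degrees at most $2l=q+1$. For the last step both are $\pi_i(S^{n-1})$. For the other steps this is Lemma 5.1. By the five lemma, $\pi_i(SO_n,SO_{l+1})\to\pi_i(G_n,F_{l+1})$ is bijective for $i\le q$ and onto for $i=q+1$.

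So we have a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
\pi_{q+1}(V_{n,p})&\to&\pi_q(S^l)&\xrightarrow{\mu_*}&\Pi&\to&\pi_q(V_{n,p})&\to&\pi_{q-1}(S^l)\\
\downarrow{\scriptstyle\text{onto}}&&\downarrow{\scriptstyle\rho_l}&&\downarrow{\scriptstyle\rho}&&\downarrow{\scriptstyle\cong}&&\downarrow{\scriptstyle\cong}\\
\pi_{q+1}(G_n,F_{l+1})&\to&\pi_q(F_{l+1},F_l)&\to&\pi_q(G_n,F_l)&\to&\pi_q(G_n,F_{l+1})&\to&\pi_{q-1}(F_{l+1},F_l)
\end{array}$$
By Lemma 5.1 the map $\rho_l$ is onto. A diagram chase shows that $\rho$ is onto and that $\ker\rho=\mu_*(\ker\rho_l)=\langle3w\rangle$. ∎

## 6. Proofs of Corollaries 1.2 and 1.3

*Proof of Corollary 1.2.* For $p=1$ the group $C=C^{l+1}_{2l}$ vanishes for odd $l\ge3$, and has order dividing 4 for even $l\ge4$ [Ha66, §8; Mi72]. It remains to compute $\Pi$ and $\Pi/3w$ from the fibration $S^l\to V_{l+2,2}\to S^{l+1}$.

(a) For even $l$ the fibration has a section. So $\Pi\cong\pi^S_{l-2}\oplus\pi_{2l-1}(S^l)$ and $w=(0,[\iota_l,\iota_l])$. The element $[\iota_l,\iota_l]$ has Hopf invariant $\pm2$. Hence $\Sigma^\infty$ and the Hopf invariant modulo 3 give an isomorphism
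$$\pi_{2l-1}(S^l)/3[\iota_l,\iota_l]\cong\pi^S_{l-1}\oplus\mathbb Z_3.$$

(b) For odd $l$ the boundary map sends $\Sigma x$ to $(2\iota_l)\circ x$. All elements of $\pi_{2l}(S^{l+1})$ and $\pi_{2l-1}(S^{l+1})$ have the form $\Sigma x$. Each such $x$ is itself a suspension, since the Hopf invariant vanishes on $\pi_{2l-1}(S^l)$. So $(2\iota_l)\circ x=2x$, and we obtain an exact sequence
$$0\to\pi_{2l-1}(S^l)\otimes\mathbb Z_2\to\Pi\to\{x\in\pi^S_{l-2}:2x=0\}\to0.$$
Thus $4\Pi=0$, and $w=0$ exactly when $[\iota_l,\iota_l]$ is divisible by 2. Otherwise $w$ has order 2.

Factoring out $w$ replaces the left term by $\pi^S_{l-1}\otimes\mathbb Z_2$. The right term has the same order as $\pi^S_{l-2}\otimes\mathbb Z_2$. Counting orders gives both values of $\delta$. ∎

*Proof of Corollary 1.3.*

*Clause 1.4 DIFF* is immediate from Theorem 1.1.

*Clause 1.4 PL.* For odd $l$ we have $KT_{PL}\cong\Pi/w$, and $w=0$ for $l=3,7$. For even $l$ the natural map $\Pi\to(\Pi\oplus\mathbb Z_3)/(w,2)$ is onto, with kernel $\langle3w\rangle$.

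*Clause 1.4 AD* holds exactly when the printed group is isomorphic to $\Pi$.

For odd $l$ we have $\Pi/w\cong\Pi$ exactly when $w=0$. We have $\Pi/w\oplus\mathbb Z_2\cong\Pi$ exactly when $w\notin2\Pi$. Indeed, in that case $w$ spans a direct summand $\mathbb Z_2$, and otherwise the two groups have different ranks modulo 2.

For even $l$ the group $\Pi'=(\Pi\oplus\mathbb Z)/(w,2)$ contains $\Pi$ with index 2. So $\Pi'\cong\Pi$ exactly when their torsion subgroups coincide. This means that no element $(x,1)$ has finite order, that is, $w$ is not divisible by 2 modulo torsion. The condition fails for $(l,p)=(4,1)$, because $[\iota_4,\iota_4]$ is twice a Hopf class modulo torsion.

*Clause 1.3 aPL.* For $k\ge2$ the group is finite by Corollary 1.2(a), whereas the printed group is infinite.

For $k=1$, Lemma 2.3 embeds $\mathcal L_{PL}$ in $\pi_3(G_4,F_2)$. This group has rank at most 1, because $\pi_3(G_4,F_3)=\mathbb Z$, while $\pi_3(F_3)=\pi_6(S^3)$ and $\pi_2(F_2)=\pi_4(S^2)$ are finite. If parametric connected sum makes $KT_{PL}$ a group, then by Lemma 2.1 that group is a quotient of $\mathcal L_{PL}$. But the printed group has rank 2.

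*Clause 1.3 aDIFF.* For $k\ne1,2,4$ there is no element of Hopf invariant one [Ad60]. So $\Sigma^\infty$ and half the Hopf invariant give $\pi_{4k-1}(S^{2k})\cong\pi^S_{2k-1}\oplus\mathbb Z$, and the clause holds with $A=C$.

For $k=2,4$ we have $\pi_7(S^4)=\mathbb Z\oplus\mathbb Z_{12}$, $\pi_{15}(S^8)=\mathbb Z\oplus\mathbb Z_{120}$ and $\pi^S_2=\pi^S_6=\mathbb Z_2$ [To62]. So $KT_{DIFF}$ has no element of order 8. The printed group has one, since $\pi^S_3=\mathbb Z_{24}$ and $\pi^S_7=\mathbb Z_{240}$.

*Clause 1.3 b.* The element $[\iota_l,\iota_l]$ vanishes for $l=3,7$. It is not divisible by 2 when $l$ is odd and $l+1$ is not a power of 2 [Gi69, Co87]. Now apply Corollary 1.2(b), noting that $KT_{DIFF}\cong\Pi$ and $KT_{PL}\cong\Pi/w$ are isomorphic exactly when $w=0$. ∎
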